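\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\GT}{G/\mathrm{Top}}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\wK}{\widetilde{K}}

\begin{document}
\title{The Exact Tangential Thickness of Fake Lens Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fake lens spaces with fundamental group of odd prime order, we
compute the thickness of every tangential homotopy equivalence with
nonzero normal invariant. This settles the two cases left open by
Kwasik and Schultz and disproves their conjecture on the exceptional
codimension. For an arbitrary fake spherical space form with group of
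odd order, we find the largest thickness exactly, and we find each
individual thickness up to an error which is independent of the
dimension. There is no error if the order of the group is squarefree.
\end{abstract}

\maketitle

\section{Introduction}

Closed manifolds which are not homeomorphic may become so after
multiplication by a Euclidean space. By Mazur's theorem \cite{Maz} and
its topological analog, this happens exactly when there is a homotopy
equivalence $f:N\to M$ which is \emph{tangential}, meaning that it
preserves stable tangent bundles. S.~Kwasik and R.~Schultz \cite{KS}
defined the \textbf{tangential thickness} $\thk(f)$ to be the least $k$
for which $f\times\mathrm{Id}:N\times\R^k\to M\times\R^k$ is homotopic
to a homeomorphism, and they asked for its value.

In this paper $M$ is a \emph{fake spherical space form}: a closed
topological manifold with universal covering $S^{2n-1}$. We always assume
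that $n\geq3$ and that $\pi=\pi_1(M)$ is nontrivial of odd order. If
$\pi$ is cyclic, then $M$ is a \emph{fake lens space}; genuine lens
spaces are included. We write $\nu_p$ for the $p$-adic valuation and
$[\,\cdot\,]$ for the integer part.

\medskip\noindent
\textsc{Earlier work. }
Let $SG_k$ be the monoid of degree one self-maps of $S^{k-1}$. Give
$[M,\GT]$ the Whitney sum, and let $\theta_k(M)$ and $\theta(M)$ be the
images in this group of $[M,SG_k]$ and $[M,SG]$. Then $f$ is tangential
if and only if its normal invariant $\eta(f)$ lies in $\theta(M)$. By
\cite[Propositions 3.1 and 3.2]{KS},
\begin{equation}\label{eq:crit}
\thk(f)\leq k\quad\Longleftrightarrow\quad\eta(f)\in\theta_k(M)
\qquad(k\geq3).
\end{equation}
In particular, $\thk(f)\leq3$ if $\eta(f)=0$. Thickness at most $3$ is
the subject of Theorems 2--4 of \cite{KS}, and we shall be concerned
with the case $\eta(f)\neq0$.

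Suppose that $\pi=\Z_p$. The main results of \cite{KS}, Theorems 6 and 7,
say that the filtration is constant from $k=2[n/(p-1)]+2$ onward, and that
\[
\theta_{2j+2}(M)/\theta_{2j}(M)\cong\Z_p\qquad(1\leq j\leq[n/(p-1)]),
\]
where $\theta_2(M)=0$, except that one of these quotients vanishes when
$p-1$ divides $n$. Two questions are left open there. The first is
whether $\theta_{2j+1}(M)$ equals $\theta_{2j}(M)$ or
$\theta_{2j+2}(M)$, for $j\geq2$. The second is to find the index $j_0$
of the vanishing quotient. Kwasik and Schultz conjectured that $j_0=1$
always, and they proved this for $n\leq(p-1)^2$
\cite[Section 7]{KS}. We know of no later progress on either question.

\medskip\noindent
\textsc{Statements of results. }
For an odd prime $p$ and an integer $a\geq1$, put
\[
T_p(n,a)=
\begin{cases}
2a+2&\text{if $(p-1)\nmid n$, or if $p^a\mid n$,}\\
2a+3&\text{if $p=3$ and $n=2a+2$,}\\
2a+4&\text{otherwise.}
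\end{cases}
\]
The first two cases are disjoint because $3^a>a+1$.

\begin{thm}\label{thm:prime}
Let $M^{2n-1}$ be a fake lens space with fundamental group $\Z_p$, where
$p$ is an odd prime. If $f:N\to M$ is a tangential homotopy equivalence
whose normal invariant has order $p^a>1$, then
\[
\thk(f)=T_p(n,a).
\]
The exponents which occur are exactly those with
$1\leq a\leq[(n-1)/(p-1)]$.
\end{thm}

If $M$ is a genuine lens space, this number does not depend on the choice
of $f$ \cite[Propositions 5.1 and 5.2]{KS}. It is then simply the least
$k$ for which $N\times\R^k$ and $M\times\R^k$ are homeomorphic.
Theorem~\ref{thm:prime} answers both of the questions above.

\begin{thm}\label{thm:conj}
Let $M$ be as in Theorem~$\ref{thm:prime}$.
\begin{itemize}
\item[(i)] For $j\geq2$ we have $\theta_{2j+1}(M)=\theta_{2j}(M)$, unless
$p=3$ and $n=2j$. In that case
$\theta_{2j}(M)\neq\theta_{2j+1}(M)=\theta(M)$.
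\item[(ii)] If $p-1$ divides $n$, then $j_0=\nu_p(n)+1$. Thus the
conjecture $j_0=1$ fails exactly when $p(p-1)$ divides $n$.
\end{itemize}
\end{thm}

The methods apply to all groups of odd order.

\begin{thm}\label{thm:odd}
Let $M^{2n-1}$ be a fake spherical space form with group $\pi$ of odd
order $\prod p^{e_p}$. Let $f:N\to M$ be a tangential homotopy
equivalence whose normal invariant has order $\prod p^{a_p}>1$. Then
$\thk(f)=\max\{\kappa_p:a_p\geq1\}$, where $\kappa_p$ depends only on the
$p$-primary part of $\eta(f)$ and satisfies
\[
2a_p+2\ \leq\ \kappa_p\ \leq\ 2a_p+4e_p+2.
\]
Moreover, $\kappa_p=T_p(n,a_p)$ under any one of the conditions
\[
e_p=1,\qquad n<p(p-1),\qquad a_p>\frac{n}{p(p-1)}+e_p.
\]
In particular, $\thk(f)=\max\{T_p(n,a_p):a_p\geq1\}$ if $|\pi|$ is
squarefree.
\end{thm}

Some condition is needed for the exact formula: we shall see that for
$\pi=\Z_{25}$ the order of $\eta(f)$ does not determine $\thk(f)$. No
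condition is needed to find the codimension which works for all $f$.

\begin{thm}\label{thm:max}
Let $M^{2n-1}$ be as in Theorem~$\ref{thm:odd}$, and let $p$ be the least
prime dividing $|\pi|$. If $p>n$, then every tangential homotopy
equivalence $N\to M$ has thickness at most $3$. If $p\leq n$, then the
largest thickness of such an equivalence is
\[
n+1\quad\text{for }p=3,\qquad\qquad
2\left[\frac{n}{p-1}\right]+2\quad\text{for }p\geq5.
\]
\end{thm}

\noindent
\textsc{Outline of this paper. }
Sections 2 and 3 translate the problem into the $K$-theory of a standard
lens space. The lower bounds are proved in Section 4, by applying Adams
operations to a spherical fibration over a complex with only even cells.
Section 5 contains the upper bounds. As in \cite{KS}, these rest on the
work of Cohen, Moore and Neisendorfer; the new point is that one double
suspension can be saved when $p(p-1)$ divides $n$. Section 6 deals with
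Sylow subgroups of order greater than $p$, and it is not needed for
Theorems 1, 2 or 4. The theorems are proved in Section 7, and Section 8
gives examples and says what remains open.

\section{Normal Invariants and $K$-theoretic Degrees}

The homotopy groups of $\GT$ lie in even dimensions. Hence $[M,\GT]$ is a
finite abelian group whose order involves only primes dividing $|\pi|$.
Each of its elements is the normal invariant of a homotopy equivalence,
because $L^h_{2n-1}(\pi)=0$ \cite{Bak}. Since $\theta_k(M)$ is a
subgroup, we may study it one prime at a time.

Fix a prime $p$ dividing $|\pi|$. A Sylow $p$-subgroup $P$ of $\pi$ acts
freely on a sphere and so is cyclic, say of order $p^e$. Let $\lambda$ be
a faithful character of $P$; we use the same letter for the associated
line bundles. Put
\[
L=L^{2n-1}=S(n\lambda)/P.
\]
From now on $K$ denotes complex $K$-theory localized at $p$. If
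\[
R=\Z_{(p)}[\lambda]/(\lambda^{p^e}-1),\qquad z=\lambda-1,\qquad I=zR,
\]
then $K(L)=R/I^n$ and $\wK(L)=I/I^n$ \cite[Section 2.7]{AtK}.

Let $X$ be a connected finite complex. Coning off a map $g:X\to SG_k$
gives a map $X_+\wedge S^k\to S^k$, and hence a stable cohomotopy class
of $X$. Its Hurewicz image will be called the \emph{degree}
$\deg g\in1+\wK(X)$.

Sullivan's theorem gives a natural isomorphism
\[
[X,\GT]_{(p)}\ \cong\ 1+\widetilde{KO}(X)_{(p)}
\]
which takes Whitney sums to products (see \cite[Chapters 4 and 5]{MM}
and \cite[Chapter V]{May}). It assigns to a topological bundle with a
fiber homotopy trivialization the ratio of two Thom classes: the one
given by the trivialization, and the Sullivan orientation of the bundle.
For a product bundle with trivialization $g$, the complexification of
this ratio is $\deg g$. Complexification is injective at odd primes.
Therefore, if we define
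\[
\Theta_k=\{\deg g-1\ :\ g\in[L,SG_k]\}\subseteq\wK(L),\qquad
\Theta=\bigcup_k\Theta_k,
\]
then $\theta_k(L)$ is identified with the multiplicative group
$1+\Theta_k$. The elements of $\Theta$ come from stable cohomotopy, so
they are fixed by the Adams operations $\psi^r$ with $r$ prime to $p$.

\begin{prop}\label{prop:reduce}
There is an isomorphism $\theta(M)_{(p)}\cong1+\Theta$ which carries
$\theta_k(M)_{(p)}$ onto $1+\Theta_k$ for every $k\geq3$.
\end{prop}

\begin{proof}
The group $[X,(SG_k)_{(p)}]$ is the localization of the nilpotent group
$[X,SG_k]$ \cite{HMR}, so we may localize all classifying spaces at $p$.
Let $c:M'\to M$ be the covering with fundamental group $P$. There is a
$P$-map from $S(n\lambda)$ to the universal covering of $M$, and its
degree is prime to $p$. The induced map $L\to M'$ is a
$\Z_{(p)}$-homology equivalence, which proves the result for $M'$.

The group $W=N_\pi(P)/P$ has odd order prime to $p$, and it acts on $M'$
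by deck transformations over $M$. The map $c_*$ takes
$H_*(M';\Z_{(p)})^W$ isomorphically to $H_*(M;\Z_{(p)})$. This is clear
in the top dimension, and in lower dimensions it is Swan's theorem for
groups with an abelian Sylow subgroup \cite{Swan}. The average of the
elements of $W$ is a self-map of $\Sigma M'_{(p)}$ which is idempotent in
homology. Its telescope is a wedge summand of $\Sigma M'_{(p)}$, and
$\Sigma c$ maps this summand to $\Sigma M_{(p)}$ by an equivalence.

It follows that $c^*$ identifies $\widetilde{KO}(M)_{(p)}$ with the
$W$-invariants of $\widetilde{KO}(M')_{(p)}$. Since $K(M')$ is a quotient
of $R$, the elements of $W$ act on it as operations $\psi^r$ with $r$
prime to $p$. Hence $\theta(M')$ lies in the image of $c^*$. Finally,
$SG_k\to\GT$ is a loop map and $\Sigma c$ has a $p$-local section.
Therefore a class $y\in[M,\GT]_{(p)}$ lifts to $(SG_k)_{(p)}$ if and only
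if $c^*y$ does.
\end{proof}

\section{Invariant Classes for Lens Spaces}

Fix a positive primitive root $r$ modulo $p^2$. Then $\nu_p(r^i-1)$
equals $\nu_p(i)+1$ if $p-1$ divides $i$, and it is zero otherwise. Let
$A_n$ be the subgroup of $I/I^n$ fixed by $\psi^r$. The calculation of
$A_n$ is close to known ones (see \cite[Section 4]{KS} for $e=1$, and
\cite{Dib} for the related $J$-groups), but we need particular
generators.

Let $P_i\subseteq P$ be the subgroup of order $p^i$, and put
\[
\tau_i=p\,\C[P/P_i]-\C[P/P_{i-1}]\ \in I\qquad(1\leq i\leq e).
\]
The character of $\tau_i$ equals $p^{e-i+1}$ on elements of order $p^i$
and vanishes elsewhere. The sums of all characters with a given kernel
form a basis for the invariants of $\psi^r$ in $R$. Hence so do the
permutation representations $\C[P/P_i]$, and the $\tau_i$ form a basis
for the invariants in $I$.

\begin{prop}\label{prop:alg}
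\begin{itemize}
\item[(i)] The classes $\tau_1,\dots,\tau_e$ generate $A_n$; in
particular, $A_{n+1}\to A_n$ is onto. If $n\leq p(p-1)$, then $\tau_1$
generates $A_n$.
\item[(ii)] The order of $\tau_1$ in $A_n$ is $p^{[(n-1)/(p-1)]}$.
\item[(iii)] The additive order of $x\in A_n$ equals the multiplicative
order of $1+x$.
\item[(iv)] The Hurewicz image of $\{L,S^0\}$ in $\wK(L)$ is
$\Theta=A_n$.
\end{itemize}
\end{prop}

\begin{proof}
For $i\geq1$ the group $I^i/I^{i+1}$ is cyclic of order $p^e$ with
generator $z^i$, and $\psi^r$ acts on it as $r^i$. If $1\leq s\leq e$ and
$i=jp^{s-1}(p-1)$ with $j\geq1$, set
\[
\varepsilon_{s,i}=\C[P/P_s]\cdot
\prod_{0<h<p^s,\ p\nmid h}(1-\lambda^h)^j.
\]
Its character vanishes off $P_s$, and on $P_s$ the operation $\psi^r$
permutes the factors. So $\varepsilon_{s,i}$ is an invariant element of
$I^i$. Modulo $I^{i+1}$ it is a unit multiple of $p^{e-s}z^i$. Comparison
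of characters gives $\varepsilon_{1,j(p-1)}=p^{j-1}\tau_1$. Thus
$p^{j-1}\tau_1\in I^n$ exactly when $j(p-1)\geq n$, which proves (ii).

Suppose that $x\in A_n$ lies in $I^i/I^n$, where $i<n$. Its class in
$I^i/I^{i+1}$ is killed by $r^i-1$. This class is therefore zero if
$(p-1)\nmid i$, and otherwise it is a multiple of the class of
$\varepsilon_{s,i}$ with $s=\min(e,\nu_p(i)+1)$. By induction the
$\varepsilon_{s,i}$ generate $A_n$, and only $s=1$ is needed if
$n\leq p(p-1)$. This proves (i).

The characters show that $\tau_i\tau_j\in pI$ for all $i,j$. So if $x$ is
a combination of the $\tau_i$, then $x^{p-1}\in pI$, and the binomial
theorem gives $(1+x)^p=1+pxv$ with $v\in1+I$. Since $v$ is a unit modulo
$I^n$, the element $pxv$ of $A_n$ has the same order as $px$. Now (iii)
follows by induction on the order.

Permutation representations are the Hurewicz images of the transfers of
finite coverings. Hence (iv) follows from (i).
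\end{proof}

\section{Obstructions from Adams Operations}

The following result gives all our lower bounds. Its proof uses the
congruence $\psi^p(y)\equiv y^p$ mod $p$ and the relation
$\psi^p\psi^r=\psi^r\psi^p$, in the manner of Adams and Atiyah \cite{AA}.

\begin{prop}\label{prop:obs}
Let $j\geq0$. Suppose either that $x\in\Theta_{2j+2}$, or that
$x\in\Theta_{2j+3}$ and $(p,n)\neq(3,2j+2)$. Then:
\begin{itemize}
\item[(i)] $p^jx=0$.
\item[(ii)] If $p-1$ divides $n$ and $j>\nu_p(n)$, then $p^j\tilde x=0$
for every $\tilde x\in A_{n+1}$ which restricts to $x$.
\end{itemize}
\end{prop}

\begin{proof}
Put $k=j+1$, and choose $g:L\to SG_{2k+1}$ with $\deg g=1+x$. Under the
first hypothesis we take $g$ to have values in $SG_{2k}$.

\smallskip
\emph{Step $1$: A fibration over an even complex.}
The space $L$ is the circle bundle of $\lambda^{p^e}$ over $C=\CP^{n-1}$,
where $\lambda$ now also denotes the Hopf bundle. Let
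$Y=C\cup\mathrm{Cone}(L)$ be the Thom space of $\lambda^{p^e}$. It has
only even cells. The covering $S^{2n-1}\to L$ induces a map
\[
\CP^n=C\cup\mathrm{Cone}(S^{2n-1})\longrightarrow Y
\]
which is the identity on $C$ and is a rational homology equivalence. We
use it to regard $K(Y)$ as a subring of
$K(\CP^n)=\Z_{(p)}[z]/(z^{n+1})$. Comparison with the case $n=\infty$
shows that the Thom class maps to a unit multiple of $\lambda^{p^e}-1$.
Thus:
\begin{itemize}
\item[(a)] The quotient map $K(\CP^n)\to R/I^{n+1}$ kills $\wK(Y)$.
\item[(b)] An element of $K(Y)$ which vanishes on $C$ lies in
$\Z_{(p)}z^n$, and so has square zero.
\end{itemize}

Let $E\to Y$ be the $S^{2k}$-fibration which is trivial over $C$ and over
the cone, with clutching function $g$. Since the base and the fiber have
only even cells, $K(E)$ is free over $K(Y)$ on $1$ and a class $b$ which
restricts to the Bott class $\beta\in\wK(S^{2k})$. Write $b^2=c+c'b$,
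where $c,c'\in\wK(Y)$. Replacing $b$ by $b-c'/2$, we may assume that
\[
b^2=c\in\wK(Y).
\]

Over $C$ we have $b=u\beta+w$ with $u\in1+\wK(C)$ and $w\in K(C)$. The
coefficient of $\beta$ in $b^2$ is $2uw$. Hence $w=0$ and $c|C=0$. Over
the cone $b=\beta$, so the adjoint $L\times S^{2k}\to S^{2k}$ of $g$
pulls $\beta$ back to $(u|L)\beta$. Applying the coboundary of the pair
$(D^{2k+1},S^{2k})$, we obtain
\[
u|L=\deg g=1+x.
\]

\smallskip
\emph{Step $2$: Divisibility of $\psi^pb$.}
For $h=p$ or $r$, write $\psi^hb=\rho_hb+\rho_h'$ with coefficients in
$K(Y)$. Since $(\psi^hb)^2=\psi^hc$ lies in $K(Y)$, we have
$2\rho_h\rho_h'=0$. The element $\rho_h$ has augmentation $h^k$, so it is
not a zero divisor in the torsion free ring $K(Y)$. Therefore
$\psi^hb=\rho_hb$.

We claim that $b^p=c^{(p-1)/2}b$ is zero. By (b) we have
$c\in\Z_{(p)}z^n$ and $c^2=0$, which settles the case $p\geq5$. The
equation $\psi^rc=\rho_r^2c$ reads $r^nc=r^{2k}c$, so $c=0$ if
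$n\neq2k$. In the remaining case $g$ has values in $SG_{2k}$. A
suspension point of $S^{2k}$ then gives a section $s$ of $E$ which is
constant over $C$. Thus $s^*b$ vanishes on $C$, and $c=(s^*b)^2=0$ by
(b). This proves the claim.

Since $\psi^pb\equiv b^p$ mod $p$, we can write $\rho_p=p\sigma$, where
$\sigma\in K(Y)$ has augmentation $p^j$.

\smallskip
\emph{Step $3$: The coefficient of $z^n$.}
Let $\tilde x\in A_{n+1}$ be any lift of $x$; one exists by
Proposition~\ref{prop:alg}. Choose a lift $\tilde u\in K(\CP^n)$ of $u$.
After adding a multiple of $z^n$, we may assume that $\tilde u$ maps to
$1+\tilde x$ in $R/I^{n+1}$. Because $b=u\beta$ over $C$, there are
$\alpha,\gamma\in\Z_{(p)}$ such that
\begin{equation}\label{eq:coeff}
\sigma=p^j\,\frac{\psi^p\tilde u}{\tilde u}+\alpha z^n,\qquad
\rho_r=r^k\left(\frac{\psi^r\tilde u}{\tilde u}+\gamma z^n\right).
\end{equation}
The relation $\psi^r\psi^pb=\psi^p\psi^rb$ gives
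$\psi^r(\sigma)\rho_r=\psi^p(\rho_r)\sigma$. Substitute \eqref{eq:coeff},
divide by $r^k$, and cancel the common term
$p^j\psi^{pr}(\tilde u)/\tilde u$. What remains is
$r^n\alpha+p^j\gamma=\alpha+p^{j+n}\gamma$, that is,
\begin{equation}\label{eq:comm}
(r^n-1)\alpha=p^j(p^n-1)\gamma.
\end{equation}

Now map \eqref{eq:coeff} to $R/I^{n+1}$. By (a), the elements $\sigma$
and $\rho_r$ become $p^j$ and $r^k$. Since $\tilde x$ is invariant, the
second equation becomes $\gamma z^n=0$, so $p^e$ divides $\gamma$. The
first becomes
\[
(1-\psi^p)(p^j\tilde x)=\alpha z^n.
\]
The operation $\psi^p$ is nilpotent on $I$, so $1-\psi^p$ is invertible
on $I/I^n$ and on $I/I^{n+1}$. Reduction modulo $I^n$ proves (i). Under
the hypotheses of (ii) we have $\nu_p(r^n-1)\leq j$, so \eqref{eq:comm}
shows that $p^e$ divides $\alpha$. Hence $\alpha z^n=0$ in $R/I^{n+1}$,
and $p^j\tilde x=0$.
\end{proof}

\section{Desuspension Results}

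Put $q=2p-2$. Let $\Omega_j$ be the degree zero component of
$\Omega^{2j+1}S^{2j+1}$, localized at $p$. Let
$E:\Omega_{j-1}\to\Omega_j$ be the double suspension, and let
$\Omega_\infty$ be the limit. Define $D_j\subseteq A_n$ to be the image
of the additive homomorphism
\[
[L,\Omega_j]\longrightarrow\{L,S^0\}_{(p)}\longrightarrow\wK(L).
\]
The unlocalized component has finite homotopy groups, so $\Omega_j$ is a
factor of it. Loop sum with the identity maps this component into
$SG_{2j+2}$. Consequently
\begin{equation}\label{eq:DTheta}
D_j\subseteq\Theta_{2j+2}.
\end{equation}

We need two facts about spheres localized at $p$.

First, the fiber $F_j$ of the stabilization $S^{2j+1}\to QS^{2j+1}$ is
$(2p(j+1)-4)$-connected (see \cite[Section 1.5]{Rav}). Putting
$Z_j=\Omega^{2j}F_j$, we obtain fibration sequences
\begin{equation}\label{eq:Z}
\Omega_j\longrightarrow\Omega_\infty\longrightarrow Z_j,
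\qquad Z_j\text{ being }(q(j+1)-2)\text{-connected},
\end{equation}
and these are compatible as $j$ increases.

Second, for $j\geq1$ there is a map $\Omega^2S^{2j+1}\to S^{2j-1}$ whose
composites with the double suspension are the $p$th power map of
$\Omega^2S^{2j+1}$ and the degree $p$ map of $S^{2j-1}$. This is due to
Cohen, Moore and Neisendorfer \cite{CMN}, and to Neisendorfer \cite{Nei}
for $p=3$. Looping it, and recalling that localized odd spheres are
$H$-spaces, we obtain $\varphi:\Omega_j\to\Omega_{j-1}$ such that
\begin{equation}\label{eq:cmn}
E\varphi=p\quad\text{on }[X,\Omega_j],\qquad
\varphi E=p\quad\text{on }[X,\Omega_{j-1}].
\end{equation}
Since $\Omega_0$ is contractible, $p^j$ annihilates $[X,\Omega_j]$.

The first consequences are drawn as in \cite[Section 6]{KS}. Let $L_0$ be
the $(2n-2)$-skeleton of $L$, and note that $\wK(L)\to\wK(L_0)$ is
injective.

\begin{prop}\label{prop:basic}
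\begin{itemize}
\item[(i)] $D_0=0$, and $pD_j\subseteq D_{j-1}$ for $j\geq1$.
\item[(ii)] $D_j=A_n$ for $j\geq[n/(p-1)]$.
\item[(iii)] $A_n$ is annihilated by $p^m$, where $m=[(n-1)/(p-1)]$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from \eqref{eq:cmn}. In (ii) we have
$\dim L\leq q(j+1)-2$, so every map $L\to\Omega_\infty$ lifts to
$\Omega_j$ by \eqref{eq:Z}. In the same way every map
$L_0\to\Omega_\infty$ lifts to $\Omega_m$, which gives (iii).
\end{proof}

If $n=(p-1)t$, this shows that $p^{t-1-a}\tau_1\in D_{a+1}$. We now gain
one step for $a=\nu_p(n)$. The use of a spherical top cell to desuspend
an obstruction is familiar from the vector field problem and from work on
the image of $J$ (compare \cite{AtT} and \cite{Gray}).

\begin{prop}\label{prop:gain}
Suppose that $e=1$, that $n=(p-1)t$, and that $\nu=\nu_p(t)\geq1$. Then
$p^{t-1-\nu}\tau_1\in D_\nu$.
\end{prop}

\begin{proof}
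Put $s=t-1-\nu$ and $c=(p-1)\nu+1$. Since $t\geq p^\nu\geq2\nu+1$, we
have $s\geq\nu$ and $n\geq2c$. Let $L'=L^{2(n-c)-1}\subset L$; its
dimension is $q(s+1)-3$.

The quotient $L/L'$ is the Thom space of $(n-c)\lambda$ over $L^{2c-1}$.
For $e=1$ we have $z^{p-1}I=pI$, so $\wK(L^{2c-1})=I/p^\nu I$. Hence
$n\lambda$ is stably trivial over $L^{2c-1}$. The stable tangent bundle
of $L^{2c-1}$ is $c\lambda$, and $n\geq2c$. It follows that
$(n-c)\lambda$ is the normal bundle of an embedding
$L^{2c-1}\subset S^{2n-1}$. The Pontrjagin--Thom collapse is a map
\[
\iota:S^{2n-1}\longrightarrow L/L'
\]
of degree one on the top cell.

Choose $y:L\to\Omega_\infty$ with Hurewicz image $\tau_1$. By
\eqref{eq:Z}, the composite $L\to\Omega_\infty\to Z_s$ factors through
$L/L'$. Composing the factorization with $\iota$ gives
$\zeta\in\pi_{2n-1}(Z_s)$. The space $Z_{t-1}$ is $(2n-2)$-connected, so
evaluation on the top homology class gives isomorphisms
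\[
[L/L',Z_{t-1}]\cong[L,Z_{t-1}]\cong\pi_{2n-1}(Z_{t-1}).
\]
Because $\iota$ has degree one, the composite
$L\to\Omega_\infty\to Z_{t-1}$ corresponds to the image $\zeta'$ of
$\zeta$.

Choose a nullhomotopy of this composite on $L_0$, or equivalently a lift
$h:L_0\to\Omega_{t-1}$ of $y|L_0$. The nullhomotopy and the top cell of
$L$ together define an element of $\pi_{2n-1}(Z_{t-1})$, which must be
$\zeta'$. Thus, if $\omega:S^{2n-2}\to L_0$ attaches the top cell, then
$h\omega=\pm\partial\zeta'$. Naturality of \eqref{eq:Z} gives
\[
h\omega=E^\nu w,\qquad\text{where }
w=\pm\partial\zeta\in\pi_{2n-2}(\Omega_s).
\]

Now consider $\varphi^sh:L_0\to\Omega_\nu$. By \eqref{eq:cmn},
\[
\varphi^sh\omega=\varphi^{s-\nu}\varphi^\nu E^\nu w
=p^\nu\varphi^{s-\nu}w=0,
\]
since $p^\nu$ annihilates $\pi_*(\Omega_\nu)$. Hence $\varphi^sh$ extends
over $L$. The Hurewicz image of the extension agrees with $p^s\tau_1$ on
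$L_0$, and therefore on $L$.
\end{proof}

The case excluded from Proposition~\ref{prop:obs} is a true exception, as
the next result will show.

\begin{prop}\label{prop:hae}
If $n$ is even, then $\Theta_{n+1}=A_n$.
\end{prop}

\begin{proof}
For $k\geq3$, Haefliger identified the triad group
$\pi_{i+1}(SG;SO,SG_k)$ with the group of smooth knots
$S^i\subset S^{i+k}$, and this group vanishes for $i<2k-3$ \cite{Hae}.
Hence $\pi_i(SO,SO_k)\to\pi_i(SG,SG_k)$ is onto for $i\leq2k-3$. Take
$k=n+1$, so that $2k-3=2n-1$. As $k$ is odd, $SO/SO_k$ is $p$-locally
$(2n+2)$-connected. Therefore $SG_{n+1}\to SG$ is $p$-locally
$(2n-1)$-connected, and $[L,SG_{n+1}]_{(p)}\to[L,SG]_{(p)}$ is onto.
\end{proof}

\section{Cyclic Groups of Prime Power Order}

In this section $e\geq2$. We desuspend $\tau_2,\dots,\tau_e$ by pulling
them back from lens spaces of much smaller dimension. The required
equivariant maps originate with Stolz \cite{Sto} and Meyer \cite{Mey},
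and Crabb \cite[Section 6]{Cra} constructs such maps for all cyclic
$p$-groups. To obtain an error term which is linear in $e$, we apply the
Adams filtration argument of Stolz and Meyer directly.

\begin{lem}\label{lem:compress}
Let $H$ be a cyclic $p$-group of order at most $p^e$, with faithful
character $\mu$. If $l\geq1$ and $m=\lceil l/p\rceil+e$, then there is an
$H$-map $S(l\mu)\to S(m\mu^p)$.
\end{lem}

\begin{proof}
Let $X\supset S(l\mu)/H$ be the standard $2l$-skeleton of $BH$. Its
reduced integral homology is annihilated by $p^e$. It suffices to find a
section of the sphere bundle of $\xi=m\mu^p$ over $X$.

We first show that the stable Euler class
$X^{-\xi}\to X_+\to S^0_{(p)}$ vanishes. The first arrow is a composite
of $m$ maps of Thom spectra. Each is zero in mod $p$ cohomology, because
$c_1(\mu^p)=pc_1(\mu)$. So the Euler class lifts to the stage $S_m$ of a
minimal Adams tower $\cdots\to S_1\to S_0=S^0_{(p)}$.

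The spectrum $S_i$ is connective, with
$\pi_0(S_i)=p^i\Z_{(p)}\subseteq\pi_0(S_0)$. The Adams $E_2$ term of the
sphere vanishes in filtration $i$ and stem $d$ for $0<d<qi-2$
(\cite{Liu}; see also \cite[Section 3.4]{Rav}). Hence $\pi_d(S_i)=0$ in
that range. For $i=m-e$ we have
\[
\dim X^{-\xi}=2l-2m\leq qi-2e<qi-2.
\]
Maps $X^{-\xi}\to S_i$ are therefore detected in $H^{2m}(X;\pi_0(S_i))$.
A map which lifts to $S_m$ gives a multiple of $p^e$ in this group, and
so it is zero.

A nullhomotopy of the Euler class is a section of the bundle over $X$
whose fiber at $x$ is the space of paths from $0$ to $\infty$ in
$Q(S^{\xi_x})_{(p)}$. Sending a unit vector to its ray maps $S(\xi)$ into
this bundle. On fibers this is the stabilization
$S^{2m-1}\to QS^{2m-1}_{(p)}$, whose relative homotopy groups are torsion
prime to $p$ through dimension $2pm-3\geq2l$. These groups form untwisted
coefficient systems, since the structure group $S^1$ is connected. So all
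obstructions to lifting the section to $S(\xi)$ vanish.
\end{proof}

\begin{prop}\label{prop:power}
Let $e\geq2$, and put $\ell=\bigl[(\lceil n/p\rceil+e)/(p-1)\bigr]$.
\begin{itemize}
\item[(i)] The classes $\tau_2,\dots,\tau_e$ lie in $D_\ell$.
\item[(ii)] If $x\in A_n$ and $p^ax=0$, then $x\in D_{a+2e}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $n_1=n$ and $n_{i+1}=\lceil n_i/p\rceil+e$. Since $2e+p-1\leq pe$,
induction gives $n_i\leq n/p^{i-1}+2e$. By Lemma~\ref{lem:compress} there
are $P$-maps $S(n\lambda)\to S(n_i\lambda^{p^{i-1}})$ for
$1\leq i\leq e$. Passing to orbit spaces, we map $L$ to a lens space of
dimension $2n_i-1$ with group $P/P_{i-1}$. The classes
$\tau_i,\dots,\tau_e$ are virtual permutation representations of this
group, so they come from the stable cohomotopy of that lens space. By
\eqref{eq:Z} they lie in $D_{j_i}$, where $j_i=[n_i/(p-1)]$. The case
$i=2$ is (i).

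Put $d_i=n/(p^{i-1}(p-1))$, so that $j_i\leq d_i+e$. Write
$x=\sum c_i\tau_i$ with $c_i\in\Z$. Then $p^a\sum c_i\tau_i\in I^n$.
Evaluating characters at an element of order $p^i$, we find that
$p^{a+e-i+1}c_i$ is divisible by $(\zeta-1)^n$ in $\Z_{(p)}[\zeta]$,
where $\zeta$ is a primitive $p^i$th root of unity. The valuation of
$(\zeta-1)^n$ is $d_i$. Hence
\[
\nu_p(c_i)\geq d_i-a-e\geq j_i-(a+2e),
\]
and $c_i\tau_i\in D_{a+2e}$ by Proposition~\ref{prop:basic}(i).
\end{proof}

\section{Proofs of Theorems 1--4}

For nonzero $x\in A_n$, let $\kappa(x)$ be the least $k$ such that
$x\in\Theta_k$. Throughout this section $m=[(n-1)/(p-1)]$.

\begin{prop}\label{prop:main}
Let $x\in A_n$ have order $p^a>1$.
\begin{itemize}
\item[(i)] We have $\kappa(x)\geq2a+2$.
\item[(ii)] Suppose that $x=c\tau_1+y$ with $c\in\Z$ and $y\in D_{a-1}$.
Suppose also that $e=1$ or that $p^a(p-1)\nmid n$. Then
$\kappa(x)=T_p(n,a)$.
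\end{itemize}
\end{prop}

\begin{proof}
Proposition~\ref{prop:basic}(iii) gives $a\leq m$, so $n\neq2a$. If $x$
lay in $\Theta_{2a+1}$, then Proposition~\ref{prop:obs}(i) with $j=a-1$
would give $p^{a-1}x=0$. This proves (i).

In (ii) we have $p^{a-1}y=0$. So $c\tau_1$ has order $p^a$, and
$\nu_p(c)=m-a$ by Proposition~\ref{prop:alg}(ii). There are three cases.

\emph{Case $1$: $p-1$ does not divide $n$.} Here $m=[n/(p-1)]$, so
Proposition~\ref{prop:basic} gives $\tau_1\in D_m$ and then $x\in D_a$.
By \eqref{eq:DTheta} and (i), $\kappa(x)=2a+2$.

\emph{Case $2$: $n=(p-1)t$ and $a\leq\nu=\nu_p(n)$.} Here $m=t-1$, and
$e=1$ by hypothesis. The class $c\tau_1$ is a multiple of
$p^{\nu-a}\cdot p^{t-1-\nu}\tau_1$. Propositions~\ref{prop:gain} and
\ref{prop:basic}(i) give $x\in D_a$, and again $\kappa(x)=2a+2$.

\emph{Case $3$: $n=(p-1)t$ and $a>\nu_p(n)$.} Here $m=t-1$ and
$\tau_1\in D_t$. Hence $x\in D_{a+1}$ and $\kappa(x)\leq2a+4$. Choose a
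lift $\tilde y\in A_{n+1}$ of $y$. Since $y\in\Theta_{2a+2}$,
Proposition~\ref{prop:obs}(ii) gives $p^a\tilde y=0$. But $\tau_1$ has
order $p^t$ in $A_{n+1}$, so the lift $\tilde x=c\tau_1+\tilde y$ of $x$
satisfies $p^a\tilde x\neq0$. Now apply Proposition~\ref{prop:obs}(ii) to
$x$ with $j=a$. If $(p,n)\neq(3,2a+2)$, it shows that
$x\notin\Theta_{2a+3}$, and so $\kappa(x)=2a+4$. If $(p,n)=(3,2a+2)$, it
shows that $x\notin\Theta_{2a+2}$, and Proposition~\ref{prop:hae} gives
$\kappa(x)=2a+3$.
\end{proof}

Let $f:N\to M$ be tangential with $\eta(f)\neq0$. Under
Proposition~\ref{prop:reduce}, the $p$-primary part of $\eta(f)$
corresponds to $1+x_p$ for some $x_p\in A_n$. By
Proposition~\ref{prop:alg}, the order of $x_p$ is the order of that
primary part, and every nonzero element of $A_n$ arises in this way. The
criterion \eqref{eq:crit} and Proposition~\ref{prop:main}(i) give
\begin{equation}\label{eq:max}
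\thk(f)=\max\{\kappa(x_p):x_p\neq0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
For $e=1$ the group $A_n$ is cyclic of order $p^m$ with generator
$\tau_1$. Apply \eqref{eq:max} and Proposition~\ref{prop:main}(ii) with
$y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
The group $\theta(M)$ is cyclic of order $p^m$, and $T_p(n,a)$ is
strictly increasing for $1\leq a\leq m$. So $\theta_k(M)/\theta_{k-1}(M)$
has order $p$ when $k$ is one of these numbers, and it is trivial
otherwise. An odd number occurs only for $p=3$ and $n$ even. It is then
the last one, $T_3(n,m)=n+1$. This proves (i).

Let $n=(p-1)t$ and $\nu=\nu_p(n)$. For $1\leq a\leq t-1$, the number
$T_p(n,a)$ lies in $\{2j+1,2j+2\}$, where $j=a$ if $a\leq\nu$ and $j=a+1$
if $a>\nu$. The only $j$ between $1$ and $t$ which is missed is $\nu+1$.
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
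Put $\kappa_p=\kappa(x_p)$, $a=a_p$ and $e=e_p$. The formula for
$\thk(f)$ is \eqref{eq:max}, and the lower bound is
Proposition~\ref{prop:main}(i).

If $e=1$ or $n<p(p-1)$, then $x_p$ is a multiple of $\tau_1$, and
Proposition~\ref{prop:main}(ii) gives $\kappa_p=T_p(n,a)$. This includes
the upper bound for $e=1$. For $e\geq2$ the upper bound follows from
Proposition~\ref{prop:power}(ii) and \eqref{eq:DTheta}.

Finally, suppose that $e\geq2$ and $a>n/(p(p-1))+e$. Then $a>\ell$, so
Proposition~\ref{prop:power}(i) lets us write $x_p=c\tau_1+y$ with
$y\in D_{a-1}$. Moreover $p^a(p-1)\geq ap(p-1)>n$. Hence
Proposition~\ref{prop:main}(ii) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
If $p>n$, then Proposition~\ref{prop:basic}(iii) gives $A_n=0$ at every
prime dividing $|\pi|$. Thus $\theta(M)=0$, and \eqref{eq:crit} applies.

Let $p\leq n$. Applying Proposition~\ref{prop:basic}(ii) at each prime
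dividing $|\pi|$, we see that no thickness exceeds $2[n/(p-1)]+2$. For
$p=3$ and $n$ odd this number is $n+1$. For $n$ even,
Proposition~\ref{prop:hae} gives the bound $n+1$.

To attain these bounds take $x_p=\tau_1$, which has order $p^m>1$. If
$n=(p-1)t$, then $t\geq2$ and $p^m=p^{t-1}>t$. So $p^m(p-1)$ never
divides $n$, and $\kappa(\tau_1)=T_p(n,m)$ by
Proposition~\ref{prop:main}(ii). This number is $n+1$ for $p=3$, and it
is $2[n/(p-1)]+2$ for $p\geq5$.
\end{proof}

\section{Examples and Comments}

\subsection{The group $\Z_3$}
The table lists the thicknesses for normal invariants of order
$3,9,27$, as far as these orders occur.
\[
\begin{array}{c|cccccc}
\dim M&5&7&9&11&13&15\\ \hline
\thk(f)&4&5&4,\,6&4,\,7&4,\,6,\,8&6,\,8,\,9
\end{array}
\]
An odd thickness greater than $3$ first appears in dimension $7$. The
conjecture $j_0=1$ first fails in dimension $11$, where it would exclude
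thickness $4$.

Theorem~\ref{thm:conj}(ii) agrees with the upper bound $\nu_p(n)+1$ which
is stated without proof, for a smooth variant, in
\cite[Proposition 8.1]{KS}. A bound smaller by one appears in
\cite[Proposition 7.2]{KS}, which concerns $G/O$. The argument there
takes the $p$-primary image of $J$ in dimension $2n-1$ to have order
$p^{\nu_p(n)}$, whereas its order is $p^{\nu_p(n)+1}$.

\subsection{The group $\Z_{25}$}
Take $p=5$, $e=2$ and $n=24$. Then $\ell=1$ in
Proposition~\ref{prop:power}, so $\tau_2\in D_1$. This class is nonzero in
$A_{24}$, because its character at a generator is $5$, while
$(\zeta-1)^{24}$ has valuation $24/20$ for a primitive $25$th root of
unity $\zeta$. Hence $\tau_2$ has order $5$ and $\kappa(\tau_2)=4$. The
class $5^4\tau_1$ also has order $5$, but $\kappa(5^4\tau_1)=6$ by
Proposition~\ref{prop:main}(ii). So a $47$-dimensional lens space with
group $\Z_{25}$ has two tangential homotopy structures whose normal
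invariants have the same order and whose thicknesses differ.

\subsection{Remaining cases}
If $e_p\geq2$, $n\geq p(p-1)$ and $a_p\leq n/(p(p-1))+e_p$, then
Theorem~\ref{thm:odd} determines $\kappa_p$ only to within $4e_p$. We do
not know whether obstructions from Adams operations give the exact value
throughout this range. The results above also leave open the smooth
thickness, for which the cokernel of $J$ must be taken into account (see
\cite[Section 8.1]{KS}).

\end{document}
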